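\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\renewcommand{\hat}{\widehat}
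\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Real moments of smoothed sieve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the $\lambda$th absolute moment of the sum $\sum_{d|n,\,d\le R}\mu(d)(1-\log d/\log R)^A$, for every real $\lambda>0$ and every real $A\ge0$. Granville, Koukoulopoulos and Maynard treated even integers $\lambda$ and integers $A$. Our formula gives the exact amount of smoothing at which each moment becomes that of a sieve. With less smoothing there are transitions at $\lambda=1.057\ldots$ and $\lambda=2.786\ldots$. The moments are governed by a compound Poisson law below the first, by a mixed Gaussian law between the two, and by a single peak of an Euler product above the second.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

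\section{Introduction}

The weights in Selberg's sieve are built from the truncated divisor sums
\[
M_A(n;R)=\sum_{d|n,\ d\le R}\mu(d)\Bigl(1-\frac{\log d}{\log R}\Bigr)^A ,
\]
where $A\ge0$ controls the smoothness of the truncation. The sum equals $1$ if $n$ has no prime factor up to $R$, and such integers have density $\asymp1/\log R$. A good weight should be small on average over the other integers. Whether it is depends on the average that one takes, and so we consider
\[
\CM_{A,\lambda}(R)=\lim_{x\to\infty}\frac1x\sum_{n\le x}|M_A(n;R)|^\lambda\qquad(\lambda>0).
\]
We say that $|M_A|^\lambda$ \emph{acts as a sieve} if $\CM_{A,\lambda}(R)\ll1/\log R$.

\subsection{Even moments}
Dress, Iwaniec and Tenenbaum \cite{DIT} proved that $\CM_{0,2}(R)$ has a positive limit; see \cite{BDT} for a version uniform in $x$. Motohashi \cite{Moto} evaluated $\CM_{0,4}(R)$, and Balazard, Naimi and P\'etermann \cite{BNP} approximated $\CM_{0,2k}(R)$ by a polynomial in $\log R$. Granville, Koukoulopoulos and Maynard \cite[Theorem 1.3]{GKM} found its degree and included the smoothing. For integers $k\ge1$ and $A\ge0$ they proved that
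\begin{equation}\label{gkm}
\CM_{A,2k}(R)=\Bigl(c_{k,A}+O\Bigl(\frac1{\log R}\Bigr)\Bigr)(\log R)^{\max\{\binom{2k}k-2k(A+1),\,-1\}},\qquad c_{k,A}>0,
\end{equation}
and they predicted an analogue for real $A$. These proofs begin by expanding the power, which requires $\lambda$ to be an even integer.

\subsection{All moments}
Put
\[
\fm(q)=\frac1{2\pi}\int_0^{2\pi}|1-e^{\ii t}|^q\dd t=\frac{\Gamma(q+1)}{\Gamma(q/2+1)^2},\qquad
\delta=1-\frac{1+\log\log2}{\log2}.
\]
Let $\lambda_0=-2\log\log2/\log2=1.057\ldots$, and let $\lambda_1=2.786\ldots$ be the unique solution in $(2,\infty)$ of $\fm(\lambda)=2^{\lambda/2}+\lambda/2-1$. Define $\CE=\CE(\lambda)$ and $\beta=\beta(\lambda)$ by
\[
\CE=\begin{cases}-\delta&\text{if }\lambda\le\lambda_0,\\ 2^{\lambda/2}-1-\lambda/2&\text{if }\lambda_0\le\lambda\le\lambda_1,\\ \fm(\lambda)-\lambda&\text{if }\lambda\ge\lambda_1,\end{cases}
\qquad
\beta=\begin{cases}-3/2&\text{if }\lambda<\lambda_0,\\-1/2&\text{if }\lambda=\lambda_0,\\1&\text{if }\lambda=\lambda_1,\\0&\text{otherwise.}\end{cases}
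\]

\begin{thm}\label{main}
Fix real numbers $\lambda>0$ and $A\ge0$, and put $A_\lambda=(1+\CE)/\lambda$. Let $R\to\infty$.
\begin{enumerate}
\item[(a)] If $A<A_\lambda$, then
\[
\CM_{A,\lambda}(R)\sim\Phi_{A,\lambda}\Bigl(\frac{\log\log R}{\log2}\Bigr)(\log R)^{\CE-A\lambda}(\log\log R)^\beta ,
\]
where $\Phi_{A,\lambda}$ is positive, continuous and of period $1$. It is constant if $\lambda\ge\lambda_0$.
\item[(b)] If $A=A_\lambda$ and $\lambda\ge\lambda_0$, then $\CM_{A,\lambda}(R)\sim c_\lambda(\log\log R)^{\beta+1}/\log R$ for some $c_\lambda>0$.
\item[(c)] If $A>A_\lambda$, or if $A=A_\lambda$ and $\lambda<\lambda_0$, then $\CM_{A,\lambda}(R)\sim c_{A,\lambda}/\log R$, where
\[
c_{A,\lambda}=e^{-\gamma}\sum_{k\ge0}\frac1{k!}\int_{[0,1]^k}\Bigl|\sum_{S\subset\{1,\dots,k\}}(-1)^{\#S}\Bigl(1-\sum_{j\in S}x_j\Bigr)_+^A\Bigr|^\lambda\frac{\dd x_1\cdots\dd x_k}{x_1\cdots x_k}<\infty .
\]
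\end{enumerate}
\end{thm}

\begin{rem}
Taking $\lambda=2k$ extends the main term of \eqref{gkm} to all real $A$. In particular, $M_A^{2k}$ acts as a sieve exactly when $A>\frac1{2k}\bigl(\binom{2k}k+1\bigr)-1$. The first power $|M_A|$ acts as a sieve exactly when $A\ge1-\delta$.
\end{rem}

\begin{rem}
We obtain no rate of convergence, so \eqref{gkm} remains more precise in the cases that it covers. We also leave open whether $\Phi_{A,\lambda}$ is non-constant for $\lambda<\lambda_0$.
\end{rem}

\subsection{Where the exponents come from}
Here is a heuristic. Let $A=0$ and $L=\log R$. An integer with $\omega$ prime factors up to $R$ has about $2^\omega/L$ divisors near $R$. When this number is large, we expect $M_0$ to have the size of its square root. The mean of $(2^\omega/L)^{\lambda/2}$ is about $L^{2^{\lambda/2}-1-\lambda/2}$, and it comes from $\omega\approx2^{\lambda/2}\log L$. For such $\omega$, however, $2^\omega/L$ is large only if $\lambda>\lambda_0$. Smaller moments should come from integers with boundedly many divisors near $R$. By Ford's theorem \cite{Ford}, these have density $\asymp L^{-\delta}(\log L)^{-3/2}$.

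On the other hand, $M_0$ is a Fourier integral of $\prod_{p|n,\,p\le R}(1-p^{-\ii t})$. This product has $\lambda$th moment about $L^{\fm(\lambda)-1}$ and varies on the scale $1/L$. Isolated peaks therefore contribute $L\cdot L^{\fm(\lambda)-1}\cdot L^{-\lambda}$, which dominates when $\lambda>\lambda_1$. Smoothing divides each of these contributions by $L^{A\lambda}$, but it does not affect the contribution $1/L$ of the integers without small prime factors.

\subsection{Related work}
The role of a random walk with a barrier in divisor problems was discovered by Ford \cite{Ford}. Green and Sawhney \cite{GS} obtained an asymptotic formula, with a periodic factor, for the proportion of permutations fixing a $k$-set. For $\lambda<\lambda_0$ we follow their general plan, which combines a conditioned walk, separate statistics for the small and the large points, and a Poisson limit. Our variable $\rho$ is the analogue of their $\varrho$, though we use none of their results. The exponent $\lambda_0/2$ also appears in the work of Ford, Gabdullin and Pratt \cite{FGP} on integers with many divisors in a dyadic interval.

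Mixed Gaussian limits are known for random multiplicative functions; see Gorodetsky and Wong \cite{GW}. Our signs are not random, and we obtain the Gaussian law instead from a criterion for a linear form to have complexity at most one, in the sense of Green and Tao \cite{GT}. Our upper bounds add one prime at a time, as in work on the Erd\H os--Hooley function such as \cite{KoT}. The change of measure in Section \ref{high} is of the kind used by Dieker and Yakir \cite{DY}.

\subsection{Outline of the paper}
Section \ref{model} reduces Theorem \ref{main} to two propositions about a Poisson process. The first is an upper bound, proved in Section \ref{upper}. After some linear algebra in Section \ref{cube}, we determine the effect of the largest points in Section \ref{top}. The second proposition is then proved in Section \ref{low} for $\lambda<\lambda_1$ and in Section \ref{high} for $\lambda\ge\lambda_1$.

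\subsection{Notation}
We write $\hat f(t)=\int f(x)e^{-\ii tx}\dd x$, and $\log_2$ for the logarithm to base $2$. The letters $c,C$ denote positive constants that may change from line to line, and all constants may depend on $\lambda$ and $A$. The \emph{triangle inequality} for random variables means the subadditivity of $(\E|X|^\lambda)^{\min(1,1/\lambda)}$. We let $\CN$ be a standard Gaussian, independent of everything else.

The function $\fm$ is log-convex, with $\fm(2)=2$ and $\fm'(2)=1$. Hence $\fm''\ge\fm/4\ge2^{q/2}/4$ for $q\ge2$, and $\fm(q)-2^{q/2}-q/2+1$ is strictly convex there. The latter function vanishes at $2$ with negative derivative, and it is positive at $3$. So $\lambda_1<3$ is well defined, and the function is negative on $(2,\lambda_1)$ and positive on $(\lambda_1,\infty)$.

\section{From primes to a Poisson process}\label{model}

A \emph{kernel} is a real function vanishing on $(-\infty,0)$. For a kernel $K$ and a set $\CB\subset(0,\infty)$ with finitely many points in each bounded interval, put
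\[
\Delta_\CB K(x)=\sum_{S\subset\CB\text{ finite}}(-1)^{\#S}K(x-a_S),\qquad a_S=\sum_{a\in S}a .
\]
Let $\CP$ be the random set containing each $\log p$ independently with probability $1/p$, and let $U(x)=x^A\one_{x\ge0}$. With $L=\log R$ we have
\begin{equation}\label{start}
L^{A\lambda}\CM_{A,\lambda}(R)=\E|\Delta_\CP U(L)|^\lambda .
\end{equation}
Let $\Pi$ be a Poisson process on $(1,\infty)$ with intensity $\mathrm da/a$, and put
\[
X_K(L)=\Delta_\Pi K(L)-K(L),\qquad \Psi(L)=(L+2)^{\CE}\log^\beta(L+2).
\]
Since the empty set has been removed, changing $K$ on a null set almost surely does not change $X_K(L)$. Let $\CK$ be the space of kernels for which $\|K\|_*=\|(1+x)^{1+6/\lambda}K\|_{\lambda+3}$ is finite. It embeds in $L^1\cap L^2$, and $C_c^\infty(0,\infty)$ is dense in it.

\begin{thm}\label{poisson}
Let $K\in\CK$ be non-zero.
\begin{enumerate}
\item[(a)] We have $\E|X_K(L)|^\lambda\ll\|K\|_*^\lambda\Psi(L)$ for all $L\ge0$.
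\item[(b)] As $L\to\infty$ we have $\E|X_K(L)|^\lambda=(\Phi_K(\log_2L)+o(1))\Psi(L)$, where $\Phi_K$ is positive, continuous and of period $1$, and is constant if $\lambda\ge\lambda_0$.
\end{enumerate}
\end{thm}

By (a) and the triangle inequality, $\Phi_K$ depends continuously on $K$, and (b) holds uniformly on compact subsets of $\CK$.

\subsection{Deduction of Theorem \ref{main}}
Fix an integer $r>A+2+6/\lambda$. Let $\CB$ have $r$ elements, the least being $d$ and the greatest $D$, and write $U_\CB=\Delta_\CB U$. Then
\begin{equation}\label{kernel}
U_\CB(x)\ll D^A(d/D)^{\min(A,1)}(1+x/D)^{A-r}\qquad(x\ge0).
\end{equation}
For $x\le2rD$ this follows by estimating $U(x)-U(x-d)$. For larger $x$, write the $r$-fold difference as an integral of $U^{(r)}$.

\begin{lem}\label{couple}
Let $\CB$ be as above with $D>1$, and let $L\ge2$. For $D\le y\le\infty$ put $V_y=\Delta_{\CP\cap(D,y]}\Delta_{\Pi\cap(y,\infty)}U_\CB(L)$. For each $D'\ge D$ there is a coupling such that
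\[
\E|V_\infty-V_{D'}|^\lambda\ll e^{-c\sqrt{D'}}\Psi(L)+L^{-2}.
\]
\end{lem}

\begin{proof}
We use Arratia's coupling \cite{Arr}, independently in each range $(y,2y]$ with $y=2^jD'$. Assign to the primes with $\log p\in(y,2y]$ consecutive intervals $I_p$, starting at $y$, such that $\int_{I_p}\mathrm da/a=-\log(1-1/p)$. Put $\log p$ in $\CP$ when $I_p$ contains a Poisson point. By the prime number theorem, with probability $1-O(e^{-c\sqrt y})$ this matches the points of $\CP$ and $\Pi$ in $(y,2y]$ with displacements $O(e^{-c\sqrt y})$.

We have $V_{2y}-V_y=\Delta_{\Pi\cap(2y,\infty)}G(L)$, where $G$ is the difference of the two kernels formed from the points up to $2y$. If $\omega$ is the total number of these points, then $\E C^\omega\ll y^{O(1)}$. When the matching succeeds, $G(x)$ is a sum of at most $2^\omega$ terms $\pm(U_\CB(x-a)-U_\CB(x-a'))$, with $a,a'\le2y\omega$ and $a-a'\ll\omega e^{-c\sqrt y}$. Now $U_\CB$ is H\"older continuous if $A>0$, and is a step function with $O(1)$ jumps if $A=0$. Using \eqref{kernel}, and Cauchy--Schwarz when the matching fails, we get $\E\|G(2y\,\cdot)\|_*^\lambda\ll e^{-c\sqrt y}$. By scaling and Theorem \ref{poisson}(a),
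\[
\E|V_{2y}-V_y-G(L)|^\lambda\ll e^{-c\sqrt y}\Psi(L).
\]
Moreover $\E|G(L)|^\lambda\ll L^{-3}$. For $y\le\log^3L$ this follows from \eqref{kernel}. For larger $y$, the quantity $e^{-c\sqrt y}$ is smaller than any power of $L$, so we use H\"older continuity. If $A=0$, we use instead that a sum involving a Poisson point has a bounded density, and so is unlikely to fall near a jump. Summing over the $O(\log L)$ values $y\le L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In \eqref{start}, condition on the set $\CB$ of the $r$ smallest points of $\CP$. A given $\CB$ has probability
\begin{equation}\label{probB}
\prod_{\log p\le D}\Bigl(1-\frac1p\Bigr)\prod_{\log p\in\CB}\frac1{p-1}.
\end{equation}
If $D\le L$, then Lemma \ref{couple} with $D'=D$, Theorem \ref{poisson}(a) and \eqref{kernel} give
\[
\E|V_\infty|^\lambda\ll D^{A\lambda}(d/D)^{\lambda\min(A,1)}\Psi(L/D)+L^{-2}.
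\]
The last term is negligible in total. By Mertens' estimates, the sets with $D\asymp2^j$ and $d\le\eps D$, where $0<\eps\le1$, contribute to \eqref{start}
\begin{equation}\label{scales}
\ll\eps^c\,2^{j(A\lambda-1)}\Psi(L/2^j)\quad\text{if }A>0,\qquad\ll j^r2^{-j}\Psi(L/2^j)\quad\text{if }A=0 .
\end{equation}
If $D>L$, then fewer than $r$ points matter, and a direct estimate gives the same bounds with $D$ and $2^j$ replaced by $L$, and $d$ by $\min(d,L)$.

(a) Here $A\lambda-1<\CE$. After division by $\Psi(L)$, the bounds \eqref{scales} decay geometrically in $j$, so it suffices to treat a fixed $\CB$. For fixed $D'$, Theorem \ref{poisson}(b), applied to finitely many kernels, shows that $\E|V_{D'}|^\lambda/\Psi(L)$ is a continuous periodic function of $\log_2L$ up to $o(1)$. This function is constant if $\lambda\ge\lambda_0$. By Lemma \ref{couple} it converges uniformly as $D'\to\infty$, and the limit describes $\E|V_\infty|^\lambda/\Psi(L)$.

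For positivity, take $\CB\subset[D/2,D]$ with $D$ large, and $D'=D$. The kernels $D^{-A}U_\CB(D\,\cdot)$ lie in a compact subset of $\CK\setminus\{0\}$. Hence $\E|V_D|^\lambda\gg D^{A\lambda-\CE}\Psi(L)$ for large $L$, which exceeds the error in Lemma \ref{couple}.

(b) Here $A\lambda-1=\CE$ and $\beta>-1$, so the bounds \eqref{scales} sum to $O(\eps^cL^\CE(\log L)^{\beta+1})$. We may thus assume that $d>\eps D$ and that $D,L/D\to\infty$. In this range, uniformly,
\[
\E|V_\infty|^\lambda=(\Phi_{U_{\CB/D}}+o(1))D^{A\lambda}\Psi(L/D).
\]
Sum with the weights \eqref{probB}, and then let $\eps\to0$. We find that \eqref{start} is asymptotic to
\[
e^{-\gamma}L^\CE\frac{(\log L)^{\beta+1}}{\beta+1}\int_{0<y_1<\dots<y_{r-1}<1}\Phi_{U_{\{y_1,\dots,y_{r-1},1\}}}\frac{\dd y_1\cdots\dd y_{r-1}}{y_1\cdots y_{r-1}} .
\]
The integral is positive, and it is finite by \eqref{kernel}.

(c) Here $\sum_k2^{k(1-A\lambda)}\Psi(2^k)$ converges. By \eqref{scales}, the whole of \eqref{start} is $O(L^{A\lambda-1})$, and the event $d\le\eps L$ contributes at most $L^{A\lambda-1}$ times a quantity tending to $0$ with $\eps$. The complementary event has probability $\sim e^{-\gamma}/(\eps L)$. Conditionally on it, $L^{-1}\CP$ converges on $(\eps,1]$ to a Poisson process of intensity $\mathrm dx/x$, and the number of its points there has bounded exponential moments. This gives the stated series with the integrals taken over $[\eps,1]^k$. Finally, let $\eps\to0$.
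\end{proof}

\subsection{Two key propositions}
Theorem \ref{poisson} rests on the following two results.

\begin{prop}\label{ub}
If $K$ is supported in $[0,1]$, then $\E|X_K(L)|^\lambda\ll\|K\|_{\lambda+3}^\lambda\Psi(L)$ for $L\ge0$.
\end{prop}

Cut a general $K\in\CK$ into its restrictions to $[k,k+1]$, and note that $\Psi(L-k)\ll(1+k)\Psi(L)$ for $k\le L$. The triangle inequality then gives Theorem \ref{poisson}(a). It also gives
\begin{equation}\label{tail}
\E|X_K(L)|^\lambda\ll h^{-4}\|K\|_*^\lambda\Psi(L)\qquad\text{if $K$ vanishes on $[0,h]$}.
\end{equation}

\begin{prop}\label{dyadic}
The limit $\CC(K)=\lim_{n\to\infty}\E|X_K(2^n)|^\lambda/\Psi(2^n)$ exists and is positive for each non-zero $K\in\CK$. If $\lambda\ge\lambda_0$, there is $\gamma_\lambda>0$ such that, for $K\in C_c^\infty(0,\infty)$ and $Y=\Delta_{\Pi\cap(1,D]}K$,
\begin{equation}\label{const}
\CC(K)=\gamma_\lambda\lim_{D\to\infty}\begin{cases}D^{1-2^{\lambda/2}}\E\|Y\|_2^\lambda&\text{if }\lambda_0\le\lambda<\lambda_1,\\ D^{1-\fm(\lambda)}\E\|\hat Y\|_\lambda^\lambda&\text{if }\lambda\ge\lambda_1.\end{cases}
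\end{equation}
\end{prop}

By Theorem \ref{poisson}(a), it is enough to prove the existence of $\CC(K)$ for $K\in C_c^\infty(0,\infty)$. The function $\CC$ is then continuous on $\CK$, and the convergence is uniform on compact sets.

\begin{proof}[Deduction of Theorem \ref{poisson}\textup{(b)}]
Write $L=\tau2^n$ with $1\le\tau\le2$, and put $K^\tau(x)=\Delta_{\Pi\cap(1,\tau]}K(\tau x)$. Condition on $\Pi\cap(1,\tau]$ and rescale. If this set has $k$ points, then $K^\tau$ lies in a compact set depending on $k$, and $\|K^\tau\|_*\ll C^k\|K\|_*$. So, first for $K\in C_c^\infty(0,\infty)$ and then by density,
\[
\E|X_K(L)|^\lambda/\Psi(L)\to\tau^{-\CE}\,\E\,\CC(K^\tau)
\]
uniformly in $\tau$. The limit is positive and continuous in $\tau$, and it necessarily agrees at $\tau=1$ and $\tau=2$. For $\lambda\ge\lambda_0$, rescaling \eqref{const} gives $\E\,\CC(K^\tau)=\tau^\CE\CC(K)$.
\end{proof}

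\section{Upper bounds}\label{upper}

\subsection{Initial preparations}
Let $K\in\CK$ be supported in $[0,h]$, with $h\ge1$. Since $X_K(L)=0$ for $L\le1$, let $2^{n-1}<L\le2^n$ with $n\ge1$, and write $X=X_K(L)$. The $i$th \emph{block} is $(2^{i-1},2^i]$. Its \emph{count} $b_i$ is the number of points of $\Pi$ in it. Put
\[
\omega_i=b_1+\dots+b_i,\qquad W_i=\omega_i-i,\qquad\sigma_i=2^{-i}h+\sum_{l\le i}2^{l-i}b_l .
\]
We write $\PP_b$ and $\E_b$ when conditioning on the counts. The points are then independent, and those in block $i$ are distributed as $2^{i-1}a$, where $a$ has density $\varphi(a)=1/(a\log2)$ on $(1,2]$. Define
\[
Y_i=\Delta_{\Pi\cap(1,2^i]}K,\qquad K_i(x)=2^{-W_i/2}Y_i(2^ix),\qquad Z_i=\|K_i\|_2^2,\qquad X^*=2^{-W_n/2}X .
\]
The kernel $K_i$ is supported in $[0,\sigma_i]$.

Let $\theta=\max(\lambda,\lambda_0)/2$ and $\kappa=2^\theta$. Under $\tP$, let $\Pi$ have intensity $\kappa\,\mathrm da/a$. The counts then have mean $\kappa\log2$, which equals $1$ if $\lambda\le\lambda_0$ and lies in $(1,2)$ if $\lambda_0<\lambda\le\lambda_1$. Changing measure,
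\begin{equation}\label{tilt}
\E|X|^\lambda=2^{n(\kappa-1-\theta)}\,\tE\bigl[2^{-\theta W_n}|X|^\lambda\bigr].
\end{equation}
For $\lambda\ge\lambda_0$ the last expectation is $\tE|X^*|^\lambda$.

Call a function $H$ of the counts \emph{tame} if it is a mixture, of total mass $O(1)$, of products $\prod_lz_l^{b_l}$ with $z_l\ge1$ and $\sum_l(z_l-1)\ll1$. A product of boundedly many tame functions is tame, and so is $e^{C\sigma_i-Ch}$. Suppose that $f\ge0$ is multiplied by at most $O(1)$ when any one count increases by $1$. Then
\begin{equation}\label{tame}
\tE[Hf]\ll\tE f\qquad\text{for tame }H,
\end{equation}
because weighting by $\prod z_l^{b_l}$ amounts, up to a bounded factor, to adding an independent Poisson number of points with bounded mean.

\subsection{Adding one block}
For $q\ge2$, put $p=q/2$ and
\[
u_i=\E_b\|K_i\|_q^q,\qquad v_i=\E_bZ_i^p,\qquad w_i=\E_b\|\hat K_i\|_q^q .
\]
Each of these may be taken as $f$ in \eqref{tame}.

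\begin{lem}\label{rec}
For $q>2$ and $0<\eps\le1$ we have
\begin{align}
u_i&\le2^{(p-1)(1-b_i)}(1+\eps)^{b_i}u_{i-1}+C^{b_i}\eps^{1-q}v_{i-1},\label{ru}\\
v_i&\le(1+\eps)^{b_i}v_{i-1}+C_\eps^{b_i}w_{i-1},\label{rv}\\
\E_b|Z_i-Z_{i-1}|^p&\le C^{b_i}w_{i-1}\qquad\text{if }q\le4.\label{rz}
\end{align}
For $q\ge2$ we have
\begin{align}
w_i&\le2^{i(1-p)}\bigl(2^{-p}\fm(q)\bigr)^{\omega_i}\int|\hat K(t)|^q\prod_{l\le i,\ 2^l|t|>1}\Bigl(1+\frac C{2^l|t|}\Bigr)^{b_l}\dd t,\label{rw}\\
\E_b|X^*|^q&\ll\sum_{1\le i\le n}2^{i-n}e^{C\sigma_i}u_{i-1}.\label{rx}
\end{align}
\end{lem}

\begin{proof}
We have $K_i(x)=2^{(1-b_i)/2}\Delta_\CB K_{i-1}(2x)$, where $\CB$ consists of $b_i$ independent points with density $\varphi$. Each point at most doubles the norms involved. So for the first three bounds it suffices to treat one point $a$ and to iterate.

Use $|x-y|^q\le|x|^q+|y|^q+C(|x|^{q-1}|y|+|x||y|^{q-1})$. H\"older's inequality and Young's convolution inequality, which gives $\||G|*\varphi\|_q\ll\|G\|_2$, show that
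\[
\E\|\Delta_{\{a\}}G\|_q^q\le2\|G\|_q^q+C\|G\|_q^{q-1}\|G\|_2\le(2+2\eps)\|G\|_q^q+C\eps^{1-q}\|G\|_2^q .
\]
This proves \eqref{ru}.

Next, $\frac12\|\Delta_{\{a\}}G\|_2^2=\|G\|_2^2-Q(a)$, where $Q(a)=\frac1{2\pi}\int|\hat G|^2\cos(ta)\dd t$. Let $m_k=\int_k^{k+1}|\hat G|^2$, so that $\sum m_k^p\le\|\hat G\|_q^q$. Majorizing $\varphi$ by a function whose Fourier transform is bounded and supported in $[-1,1]$ gives $\E Q^2\ll\sum m_k^2$. For $p\le2$ it follows that $\E|Q|^p\ll\|\hat G\|_q^q$, which proves \eqref{rz}. For $p>2$, the bound $|Q|\le\|G\|_2^2$ gives $\E|Q|^p\ll\|G\|_2^{q-2}\|\hat G\|_q^2$. In both cases \eqref{rv} follows by the weighted arithmetic--geometric mean inequality.

For $a$ in block $l$ we have $\E|1-e^{\ii ta}|^q=\fm(q)+O(1/(2^l|t|))$, and this mean is at most $1$ if $2^l|t|\le1$. This gives \eqref{rw}.

Finally,
\begin{equation}\label{telescope}
X=\sum_{1\le i\le n}(Y_i-Y_{i-1})(L).
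\end{equation}
The $i$th term vanishes unless $\sigma_i>2^{n-i-1}$. It is a signed sum of fewer than $2^{b_i}$ values $Y_{i-1}(L-a_S)$, where $a_S$ is independent of $Y_{i-1}$ and has density $\ll2^{-i}$. After multiplication by $2^{-W_n/2}$, its $q$th moment is therefore
\[
\ll2^{qb_i+p(n-i)}u_{i-1}\one_{\sigma_i>2^{n-i-1}}\ll2^{(q+1)(i-n)}e^{C\sigma_i}u_{i-1}.
\]
H\"older's inequality now gives \eqref{rx}.
\end{proof}

\subsection{Proof of Proposition \ref{ub} for $\lambda>\lambda_0$}
Put $\alpha=\alpha(q)=1-p+\kappa(2^{-p}\fm(q)-1)$. The product in \eqref{rw} is tame, so
\begin{equation}\label{aw}
\tE w_i\ll2^{\alpha i}\|\hat K\|_q^q .
\end{equation}
Suppose that $q>2$ and
\begin{equation}\label{contract}
\kappa(1-2^{1-p})>p-1 .
\end{equation}
Then \eqref{ru}, with $\eps$ small, gives $\tE u_i\le2^{-c}\tE u_{i-1}+O(\tE v_{i-1})$. We bound $\tE v_i$ by \eqref{rz} and Minkowski's inequality if $q\le4$, and by \eqref{rv} if $\alpha>0$. With \eqref{tame} and \eqref{rx}, we find that both $\tE u_n$ and $\tE|X^*|^q$ are
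\begin{align}
&\ll e^{Ch}\Bigl(2^{-cn}\|K\|_q^q+\|K\|_2^q+\Bigl(\sum_{0\le j\le n}2^{\alpha j/p}\Bigr)^p\|\hat K\|_q^q\Bigr)&&\text{if }q\le4,\label{a1}\\
&\ll e^{Ch}2^{\alpha n}\bigl(2^{-cn}\|K\|_q^q+\|\hat K\|_q^q\bigr)&&\text{if }\alpha>0.\label{a2}
\end{align}
Here $c$ may be chosen locally uniformly in $q$.

If $q=\lambda>2$, then \eqref{contract} holds, and $\alpha$ has the sign of $\lambda-\lambda_1$. Thus \eqref{tilt} and \eqref{a2} settle the case $\lambda>\lambda_1$.

If $\lambda_0<\lambda<\lambda_1$, choose $q$ slightly larger than $\max(\lambda,2)$. Then \eqref{contract} holds and $\alpha<0$. For $\lambda>2$ this follows by continuity. For $\lambda\le2$ it follows by differentiating at $q=2$, since $\kappa(1-\log2)<1<\kappa\log2$. Hence
\begin{equation}\label{ui}
\tE|X^*|^q\ll_h\|K\|_q^q\qquad\text{for some }q\in(\lambda,3),
\end{equation}
which suffices.

Finally, let $q=\lambda=\lambda_1$, so that $\alpha=0$, and normalize $\|K\|_2=1$. Write
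\[
Z_i^p-Z_{i-1}^p=pZ_{i-1}^{p-1}(Z_i-Z_{i-1})+\Theta_i,\qquad0\le\Theta_i\ll|Z_i-Z_{i-1}|^p .
\]
By \eqref{rz} and \eqref{aw}, $\tE\Theta_i\ll1$ and $\tE Z_i^p\ll(1+i)^p$. The conditional mean of $Z_i-Z_{i-1}$ given the earlier blocks is
\[
\ll2^{-\omega_{i-1}}\int\frac{|\hat Y_{i-1}(t)|^2}{1+2^i|t|}\dd t .
\]
As in \eqref{aw}, $\tE[2^{-p\omega_i}|\hat Y_i(t)|^q]\ll2^{i(p-1)}|\hat K(t)|^q$. By Minkowski's inequality, the conditional mean therefore has norm $\ll_hi2^{-i/p}$ in $L^p(\tP)$. Consequently
\begin{equation}\label{crit}
\tE Z_n^p=\sum_{i\le n}\tE\Theta_i+O_h(1)\ll_hn .
\end{equation}
As before, it follows that $\tE u_n$ and $\tE|X^*|^\lambda$ are $\ll_hn\|K\|_\lambda^\lambda$, as required.

\subsection{Proof of Proposition \ref{ub} for $\lambda\le\lambda_0$}
Under $\tP$, the sequence $W$ is now a centred aperiodic random walk on $\mathbb Z$ with variance $1$. We use the following standard estimates; see \cite[\S2]{AS}, \cite[Proposition 4.1]{CC} and \cite{DW}. For integers $x,y\ge0$,
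\begin{equation}\label{ballot}
\tP\Bigl(\max_{i\le n}W_i\le x,\ W_n=x-y\Bigr)\ll\frac{(1+x)(1+y)}{(1+n)^{3/2}},\qquad
\tP\Bigl(\min_{i\le n}W_i\ge-x\Bigr)\ll\frac{1+x}{(1+n)^{1/2}} .
\end{equation}
For fixed $x$ and $y$, these probabilities are asymptotic to positive multiples of $n^{-3/2}$ and $n^{-1/2}$ respectively.

Put $W^*=\max_{0\le i\le n}W_i$ and
\[
\varpi=2^{-(\theta-\lambda/2)W^*-(1-\theta)(W^*-W_n)} .
\]
We claim that
\begin{equation}\label{split}
\tE\bigl[\varpi\one_{W^*-W_j=y}\bigr]\ll(1+y)^2(1+j)^\beta(1+n-j)^{-3/2}.
\end{equation}
Indeed, fix $W^*$ and $W_n$, and split the walk at time $j$. Apply the first bound in \eqref{ballot} to the part after $j$. If $\lambda<\lambda_0$, apply it to the part before $j$ as well. If $\lambda=\lambda_0$, sum over $W^*$ and apply the second bound to the time reversal of that part. This proves \eqref{split}, and the same argument works for $\varpi^{1/2}$. In particular, $\sum_j\tE[\varpi2^{W_j-W^*}]\ll n^\beta$.

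Let $\|K\|_2=1$, and allow constants to depend on $h$. For all $i,j\le n$, the set $\{Y_i\ne0\}$ has measure at most $2^{\omega_n-\omega_j}2^j\sigma_j$. We insert this in \eqref{telescope}, and we also use \eqref{rw} and \eqref{rx} with $q=2$. This gives a tame $H$ such that, for every $j\le n$,
\begin{equation}\label{second}
\PP_b(X\ne0)\ll H\sigma_j2^{W_n-W_j},\qquad\E_b|X^*|^2\ll H .
\end{equation}
Choose $j$ with $W_j=W^*$. H\"older's inequality shows that
\[
F_n(b):=\varpi^{-1}2^{-\theta W_n}\E_b|X|^\lambda\ll He^{\sigma_j}.
\]
By \eqref{tame}, we conclude that
\begin{equation}\label{dom}
\tE[\varpi(1+F_n^2)]\ll\sum_j\tE\bigl[\varpi2^{W_j-W^*}(1+H^2e^{2\sigma_j})\bigr]\ll n^\beta .
\end{equation}
By \eqref{tilt}, $\E|X|^\lambda=2^{-\delta n}\tE[\varpi F_n]$. This completes the proof of Proposition \ref{ub}.

\section{Linear algebra on the discrete cube}\label{cube}

We identify subsets of $\{1,\dots,m\}$ with vectors in $\{0,1\}^m\subset\R^m$.

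\begin{lem}\label{count}
Let $\CF\subset\{0,1\}^m\setminus\{0\}$. The number of $k$-tuples from $\CF$ of rank $r$ is $O_k((\#\CF)^r)$. Of these, $O_k((\#\CF)^{r-1/5})$ have more than $r$ distinct entries.
\end{lem}

\begin{proof}
The span of independent $v_1,\dots,v_r\in\CF$ projects injectively onto some $r$ coordinates. So it contains at most $2^r$ points of the cube, which proves the first claim. By Cramer's rule, the coefficients of these points lie in a finite set of rationals depending only on $r$.

Any further $v\in\CF$ in the span has at least two non-zero coefficients. Fix the coefficients and the other $r-2$ vectors. We must then count solutions in $\CF^3$ of $c_0v+c_1v_1+c_2v_2=w$, with $w$ fixed and $c_0,c_1,c_2$ non-zero integers. Kane and Tao \cite[Theorem 7]{KaT} proved that $x_1+x_2=x_3+x_4$ has at most $(\#\CF)^{\log_26}$ solutions in $\CF$. By orthogonality and H\"older's inequality on the torus, our count is at most
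\[
\|\hat\one_\CF\|_2\|\hat\one_\CF\|_4^2\le(\#\CF)^{(1+\log_26)/2}\le(\#\CF)^{9/5}.\qedhere
\]
\end{proof}

\begin{lem}\label{complexity}
Suppose that $v_1,\dots,v_k\in\R^m$ have rank $r>k/2$. Then there are an index $j$ and vectors $e_1,e_2$ such that $v_j\cdot e_1=v_j\cdot e_2=1$, while each $v_l$ with $l\ne j$ is orthogonal to $e_1$ or to $e_2$.
\end{lem}

\begin{proof}
Choose a set $I$ of indices that maximizes $\#I-2\operatorname{rk}I$, and pass to the quotient by the span of the $v_l$ with $l\in I$. By maximality, every set of the remaining indices has size at most twice its rank in the quotient. By Horn's theorem \cite{Horn}, a family with this property is a union of two independent families. Extend these, within the remaining indices, to bases $B_1$ and $B_2$, each of size $r-\operatorname{rk}I$.

Since $\#I\ge2\operatorname{rk}I$, we have $k-\#I<2(r-\operatorname{rk}I)$. So $B_1$ and $B_2$ share an index $j$. The two sets $(I\cup B_s)\setminus\{j\}$ cover all the other indices, and neither has $v_j$ in its span. This gives $e_1$ and $e_2$.
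\end{proof}

\section{The largest points}\label{top}

In this section we number the blocks downwards and rescale $L$ to $1$. Fix $C\ge1$ and a sequence of counts $b^+=(b_l^+)_{l\ge1}$ such that
\begin{equation}\label{regular}
b_l^+\le C+\log l,\qquad T_l:=b_1^++\dots+b_l^+-l\ge l^{1/7}-C .
\end{equation}
Constants may depend on these data. Let $a_1,a_2,\dots$ be independent. The first $b_1^+$ of them are distributed as $a/2$, the next $b_2^+$ as $a/4$, and so on, where $a$ has density $\varphi$. For large $J$, put
\[
m=T_J+J,\qquad N=2^{T_J},\qquad I_J=[-1,J^C+1],\qquad x_S=2^J(1-a_S)\quad(S\subset\{1,\dots,m\}).
\]
Note that $N$ exceeds every power of $J$. If $x_S\in I_J$, then $a_S>1/2$, which forces $\min S=O(1)$. For such $S$, the variable $x_S$ has density $\ll2^{-J}$. Hence
\begin{equation}\label{first}
\E\sum_S|g(x_S)|\ll N\|g\|_1\qquad\text{if $g$ is supported in $I_J$}.
\end{equation}
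Also, for $k\le l$ and $|t|\ge2^l$, the bound $\hat\varphi(t)\ll1/|t|$ gives
\begin{equation}\label{fourier}
\E\prod_{2^{-l}<a_j\le2^{-k}}\Bigl|\frac{1\pm e^{\ii ta_j}}2\Bigr|^2
\le\prod_{k<s\le l}\Bigl(\frac{1+O(2^{s-l})}2\Bigr)^{b_s^+}\ll(1+l)^{O(1)}2^{k-l+T_k-T_l}.
\end{equation}

\begin{lem}\label{density}
There is a random variable $\rho\ge0$, not almost surely zero if $b_1^+\ge1$, with the following property. Let $g=g_J$ be complex functions supported in $I_J$, with $\|g\|_1\ll1$ and $\|g\|_2\le J^{O(1)}$. Then, in probability as $J\to\infty$,
\[
\frac1N\sum_Sg(x_S)-\rho\int g\to0,\qquad\frac1N\sum_S(-1)^{\#S}g(x_S)\to0 .
\]
\end{lem}

\begin{proof}
Given the points, let $\mu_{j,m}$ be the law of $\sum_{j<k\le m}\eps_ka_k$, where the $\eps_k$ are independent fair bits. By \eqref{fourier},
\[
\E\|\hat\mu_{j,\infty}\|_2^2\ll_j1+\sum_ll^{O(1)}2^{-T_l}<\infty,
\]
so $\mu_{j,\infty}$ has a density $\rho_j\in L^2$. Put $\rho=\sum_j2^{-j}\rho_j(1-a_j)$, a sum with $O(1)$ non-zero terms. If $b_1^+\ge1$, then $\E\rho\gg\E\mu_{1,\infty}([0,1/2))>0$.

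The sets with $\min S=j$ contribute $2^{-j}(\mu_{j,m}*g^J)(1-a_j)$ to the first normalized sum, where $g^J(x)=2^Jg(2^Jx)$. The point $a_j$ is independent of the later ones and has a bounded density. It therefore suffices to show that
\[
\E\int\bigl|\hat\mu_{j,m}(t)\hat g(2^{-J}t)-\hat\mu_{j,\infty}(t)\hat g(0)\bigr|^2\dd t\to0 .
\]
The integrand tends to $0$ boundedly on compact sets. By \eqref{fourier}, the range $|t|\asymp2^l$ contributes $\ll l^{O(1)}2^{-T_l}$ for $l\le J$. In the range $|t|\ge2^J$, the first term contributes $\ll J^{O(1)}\|g\|_2^2/N$ and the second contributes $o(1)$. This proves the first assertion.

For the second, replace each factor $(1+e^{-\ii ta_k})/2$ of $\hat\mu_{j,m}$ by $(1-e^{-\ii ta_k})/2$. The same bounds hold, and the product now tends to $0$ for each $t$.
\end{proof}

\begin{prop}\label{limit}
Fix $\xi\in\R$ and $q>2$. For a kernel $G$ supported in $[0,J^C]$, let $X=\sum_S(-1)^{\#S}G(x_S)$. The following hold uniformly in $G$, when first $\eta\to0$ and then $J\to\infty$.
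\begin{enumerate}
\item[(a)] If $\|G\|_2\le C$, $\|G\|_q\le J^C$ and $\|\hat G\|_\infty\le\eta$, then
\[
\E e^{\ii\xi X/\sqrt N}=\E\exp\bigl(-\tfrac12\xi^2\rho\|G\|_2^2\bigr)+o(1).
\]
\item[(b)] Let $\chi=N\one_{G\ne0}$. If $\|\chi\|_1\le C$ and $\|\chi*\eta^{-1}\one_{[0,\eta]}\|_2\le J^C$, then
\[
\E e^{\ii\xi X}=\E\exp\Bigl(\rho N\int(\cos\xi G(x)-1)\dd x\Bigr)+o(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix a large $J$ and a sequence of kernels with $\eta\to0$. We may pass to subsequences freely. Limits refer to this sequence, while $o(1)$ refers to $J\to\infty$. Put $\CF=\{S:x_S\in I_J\}$. By \eqref{first}, $\#\CF\le NJ^{C+1}$ with probability $1-o(1)$.

We use the following product rule. Let $S_1,\dots,S_r$ be linearly independent, and let $\CG$ be a fixed event determined by $a_1,\dots,a_m$. If uniformly bounded functions $f_j$ converge weak-$*$ to $\bar f_j$, then
\begin{equation}\label{product}
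\lim\E\Bigl[\one_\CG\prod_jf_j(x_{S_j})\Bigr]=\E\Bigl[\one_\CG\prod_j\bar f_j(x_{S_j})\Bigr].
\end{equation}
This holds because $(x_{S_j})_j$ has a joint density, and tensor products span a dense subspace of $L^1(\R^r)$.

\smallskip
(a) \emph{Truncation.} Choose $B=J^{O(1)}$ so that $G^\flat=G\one_{|G|\le B}$ satisfies $\|G-G^\flat\|_2\le1/J$. The transforms of the $G^\flat$ are bounded in $L^2$ and uniformly Lipschitz. So the set on which such a transform exceeds $\eps$ in modulus is covered by $O_{\eps,J}(1)$ intervals of length $\eps$. By the pigeonhole principle, the $x\in[-1,1]$ with $|e^{\ii tx}-1|\le2\eps$ for all $t$ in these intervals form a set of measure $\gg_{\eps,J}1$.

Let $\Lambda$ be the uniform density on this set, and put $G'=G^\flat-G^\flat*\Lambda$. Then $|G'|\le2B$, the Fourier transform of $G'$ is $O_J(\eps)$, and
\[
\|G-G'\|_2\le2/J+\|G*\Lambda\|_2\le2/J+\eta\|\Lambda\|_2 .
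\]
Let $\eps\to0$ slowly enough that the last term tends to $0$. Define $X'$ with $G'$ in place of $G$. Two distinct non-empty sets are linearly independent, so $(x_S,x_{S'})$ has a bounded density. As $G-G'\to0$ weakly in $L^2$, the off-diagonal terms of $\E|X-X'|^2$ tend to $0$. By \eqref{first}, $\limsup\E|X-X'|^2\ll N/J^2$. We may thus replace $X$ by $X'$.

\emph{Moments.} Let $\phi$ be the weak-$*$ limit of $G'^2$, and put $V=N^{-1}\sum_S\phi(x_S)$. By Lemma \ref{density}, $V=\rho\lim\|G\|_2^2+o(1)$ in probability. For a large constant $V_0$, let $\CG$ be the event that $V\le V_0$ and $\#\CF\le NJ^{C+1}$. Expand $\E[\one_\CG X'^k]$ as a sum over tuples $(S_1,\dots,S_k)$.

A tuple of rank greater than $k/2$ contributes $0$ in the limit. To see this, take $j,e_1,e_2$ from Lemma \ref{complexity}. Translate $(a_1,\dots,a_m)$ by $2^{-J}(se_1+te_2)$, and average over $s,t\in[0,\tau]$. The product of $\one_\CG$ with the density of the points changes in $L^1$ by an amount tending to $0$ with $\tau$. The average of $\prod_lG'(x_{S_l})$ has the form
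\[
\tau^{-2}\int_0^\tau\!\!\int_0^\tau G'(x_{S_j}-s-t)f_1(t)f_2(s)\dd s\dd t
\]
with $f_1,f_2$ bounded. By Plancherel's theorem this is $O_{J,k}(\eps/\tau)$, which tends to $0$. Now let $\tau\to0$.

Next consider tuples of rank $k/2$ with exactly $k/2$ distinct entries. If some entry occurs only once, the limit is $0$ by \eqref{product}, since $G'\to0$ weakly. Otherwise each entry occurs twice, and \eqref{product} replaces each $G'^2$ by $\phi$.

By Lemma \ref{count}, all the remaining tuples contribute $\ll J^{O(1)}N^{k/2-1/5}$. The same bound holds for the linearly dependent tuples in the expansion of $(NV)^{k/2}$. Therefore the limit points of $\E[\one_\CG(X'/\sqrt N)^k]$ are $\E[\one_\CG(\sqrt V\CN)^k]+o(1)$. Apply Taylor's formula to $e^{\ii\xi x}$ with a remainder of even order $k$. The remainder has mean at most $|\xi|^kV_0^{k/2}\E\CN^k/k!+o(1)$. Taking $k$ large in terms of $V_0$, and then $V_0$ large, proves (a).

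\smallskip
(b) Let $\phi$ and $\psi$ be the weak-$*$ limits of $\chi$ and $N(e^{\ii\xi G}-1)$. Then $|\psi|\le2\phi$, $\|\phi\|_1\le C$ and $\|\phi\|_2\le J^C$. Set $G=0$ wherever $\phi>J^{2C+1}$. By \eqref{first}, this changes both sides of the assertion by $O(1/J)$ in the limit. So we may assume that $\phi\le J^{2C+1}$. Define $V$ and $\CG$ as in (a).

Write $e^{\ii\xi X}=\prod_S(1+g_S)$, where $g_S=\exp(\ii\xi(-1)^{\#S}G(x_S))-1$. Let $e_k$ be the $k$th elementary symmetric function. Since $|1+g_S|=1$, repeated expansion gives
\begin{equation}\label{bonf}
\Bigl|e^{\ii\xi X}-\sum_{j<k}e_j(g)\Bigr|\le e_k(|g|).
\end{equation}
For a tuple of distinct sets of rank $r<k$, apply \eqref{product} to a basis, on the event that $\CG$ holds and all the sets lie in $\CF$. Bound the other factors by $2$. By Lemma \ref{count}, such tuples contribute $\ll(NJ^{C+1})^{r-1/5}(J^{2C+1}/N)^r=o(1)$ in total.

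Now apply \eqref{product} to the independent tuples. It follows that the limit points of $\E[\one_\CG e_k(g)]$ are $\E[\one_\CG V_1^k]/k!+o(1)$, where
\[
V_1=\frac1N\sum_S\bigl(\Re\psi+\ii(-1)^{\#S}\Im\psi\bigr)(x_S).
\]
Likewise $\limsup\E[\one_\CG e_k(|g|)]\le(2V_0)^k/k!+o(1)$. By Lemma \ref{density}, $V_1=\rho\int\Re\psi+o(1)$ in probability. We conclude from \eqref{bonf} as in part (a).
\end{proof}

\section{The moments below $\lambda_1$}\label{low}

Here $\lambda<\lambda_1$, $L=2^n$, and $K\in\CK$ is a fixed kernel supported in $[0,h]$.

\subsection{Limit laws for given counts}
Call $b=(b_1,\dots,b_n)$ \emph{$C$-good} if $b_i\le C+\log\min(i,n+1-i)$ for all $i$ and if, for all $i\le n$,
\begin{align}
&W_n-W_{n-i}\ge i^{1/7}-C\quad\text{and}\quad\omega_i\le C+2i&&(\text{when }\lambda\ge\lambda_0),\label{g1}\\
&W_i\le C-\min(i,n-i)^{1/7}\quad\text{and}\quad|W_n|\le C&&(\text{when }\lambda<\lambda_0).\label{g2}
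\end{align}
The \emph{ends} of $b$ are the sequences $(b_1,b_2,\dots)$ and $(b_n,b_{n-1},\dots)$, together with $W_n$ if $\lambda<\lambda_0$. On $C$-good vectors we have $\E_b|X^*|^2\ll_C1$. This follows from \eqref{rx}, since $\sigma_i\ll\log(n+2-i)$ and the product in \eqref{rw} is $\ll\log^{O(1)}(3+1/|t|)$.

\begin{prop}\label{laws}
Let $n\to\infty$ along a sequence of $C$-good vectors whose ends converge coordinatewise, to $b^-$, $b^+$ and, if $\lambda<\lambda_0$, to $s$. Let $\rho$ be the variable attached to $b^+$ by Lemma \ref{density}.
\begin{enumerate}
\item[(a)] If $\lambda\ge\lambda_0$, then $X^*$ converges in law under $\PP_b$ to $\sqrt{\rho Z}\,\CN$, where $Z=\lim Z_i$ under $\PP_{b^-}$.
\item[(b)] Let $\nu_i$ be $2^{-\omega_i}$ times the image under $|Y_i|$ of Lebesgue measure on $\{Y_i\ne0\}$. If $\lambda<\lambda_0$, then $\nu=\lim\nu_i$ exists under $\PP_{b^-}$, and
\[
\E_be^{\ii\xi X}\to\E\exp\Bigl(2^s\rho\int(\cos\xi y-1)\,\nu(\mathrm dy)\Bigr).
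\]
\end{enumerate}
Here $Z$ and $\nu$ are independent of $\rho$.
\end{prop}

\begin{proof}
The sequence $b^+$ satisfies \eqref{regular}, with $2C$ for $C$. Let $J$ run through the infinitely many integers such that $T_l\ge T_J$ for all $l\ge J$. Put $n'=n$ in (a) and $n'=\lfloor n/2\rfloor$ in (b). For large $n$, the numbers $W_n-W_{n-l}$, which we also call $T_l$, satisfy $T_l\ge\max(T_J,l^{1/7}-2C)$ for $J\le l\le n'$. Since $T_J\ll J^2$, we have
\begin{equation}\label{future}
\sum_{J\le l\le n'}l^{O(1)}2^{c(T_J-T_l)}\le J^{O(1)}.
\end{equation}
Also $\sigma_{n-J}\ll\log J$. We apply Proposition \ref{limit} conditionally on the first $n-J$ blocks, letting $n\to\infty$ and then $J\to\infty$.

(a) Take $G=K_{n-J}$, so that $X^*=N^{-1/2}\sum_S(-1)^{\#S}G(x_S)$. Since $1<\frac32\log2$, differentiation at $q=2$ shows that $2^{1-p}(2^{-p}\fm(q))^2<1$ for $q$ slightly larger than $2$. For this $q$, \eqref{rw} and \eqref{g1} give $w_i\ll2^{-ci}$. By \eqref{rz}, $\E_b|Z_i-Z_{i-1}|^p\ll2^{-ci}$. Hence $v_i\ll1$, and $\|G\|_2^2$ converges in law to $Z$.

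As $\hat G$ has Lipschitz constant $\ll_J\|G\|_2$ and $w_{n-J}\to0$, we have $\|\hat G\|_\infty\to0$ in probability. Finally, iterate \eqref{ru}, taking $\eps=l^{-2}$ in block $n+1-l$. The factors $(1+\eps)^{b_i}$ have a bounded product. So $u_{n-J}$ is bounded by a sum of the form \eqref{future}. The hypotheses of Proposition \ref{limit}(a) thus hold, for a large constant, with probability close to $1$. This proves (a).

(b) Adding a point $a$ to a kernel $Y$ doubles the distribution of $|Y|$ on $\{Y\ne0\}$, except where this set meets its translate by $a$. For $a$ in block $i$, the overlap has mean measure $\ll2^{-i}|\{Y\ne0\}|^2$. Since $|\{Y\ne0\}|\le h2^\omega$ after $\omega$ points, we obtain, in total variation,
\[
\E_b\|\nu_i-\nu_{i-1}\|\ll b_i2^{W_i}.
\]
By \eqref{g2}, $\nu$ exists, and $\nu_{n-J}$ converges to it in law as $n\to\infty$ and then $J\to\infty$.

Take $G(x)=Y_{n-J}(2^{n-J}x)$. As $N=2^{s-W_{n-J}}$, we have
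\[
N\int(\cos\xi G-1)=2^s\int(\cos\xi y-1)\,\nu_{n-J}(\mathrm dy).
\]
Let $\mu$ be the law of $2^{J-n}a_S$ for a uniformly random $S\subset\Pi\cap(1,2^{n-J}]$. Then $\chi\le2^sh\,\mu*f$ for a probability density $f$. Hence $\|\chi\|_1\ll1$. Moreover, for each fixed $\eta$ and all large $n$, \eqref{fourier} and \eqref{future} give
\[
\E_b\|\chi*\eta^{-1}\one_{[0,\eta]}\|_2^2\ll\int_{|t|\le2^{n'-J}}\E_b|\hat\mu(t)|^2\dd t+\eta^{-2}2^{J-n'}\le J^{O(1)} .
\]
So Proposition \ref{limit}(b) applies with probability $1-O(1/J)$.
\end{proof}

\subsection{Averaging over the counts}
Define measures on the count vectors by $\Q_n=\tP$ if $\lambda>\lambda_0$, and by $\mathrm d\Q_n=n^{-\beta}\varpi\dd\tP$ if $\lambda\le\lambda_0$. We need two facts about them.

First, the $\Q_n$-mass of the vectors that are not $C$-good tends to $0$ as $C\to\infty$, uniformly in $n$. The condition on the individual counts follows from \eqref{tame} with $H=e^{2b_i}$. For $\lambda>\lambda_0$, condition \eqref{g1} follows from the law of large numbers.

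For $\lambda\le\lambda_0$, the variable $1/\varpi$ is tight, since $\tE\varpi^{1/2}\ll n^\beta$. Put $d_j=\min(j,n-j)$ if $\lambda<\lambda_0$, and $d_j=n-j$ if $\lambda=\lambda_0$. By \eqref{split}, the event that $W^*-W_j\le d_j^{1/7}$ for some $j$ with $d_j\ge J$ has mass $\ll J^{-1/14}$. This gives \eqref{g2} and the first part of \eqref{g1}. For the second part at $\lambda=\lambda_0$, use $\tP(\omega_i>C+2i)\le e^{-c(C+i)}$. This is enough when $i>n/2$. When $i\le n/2$, bound $\varpi$ by its analogue for the last $\lfloor n/2\rfloor$ steps, which is independent of $\omega_i$.

Second, the ends converge in law under $\Q_n$ to a finite measure $\Q$, with $\Q(b_1^+\ge1)>0$. This is clear for $\lambda>\lambda_0$. Otherwise, fix finitely many counts at both ends, and apply the asymptotic forms of \eqref{ballot} to the steps in between. When $\lambda=\lambda_0$, the first $k$ counts affect the event $W^*-W_n\le x$ only if $W_n-W_k=O(1)$ as well, which has probability $O(n^{-3/2})$. So for all $\lambda\ge\lambda_0$, the sequence $b^-$ is independent of $b^+$ under $\Q$, and its law is that of the counts under $\tP$.

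Along subsequences, apply Skorokhod's representation theorem to the ends together with the least integer $C$ for which $b$ is $C$-good. It follows that we may pass to the limit in the $\Q_n$-integral of any function that is bounded in $L^2(\Q_n)$ and that converges, along the sequences of Proposition \ref{laws}, to a function of the limiting ends.

\begin{proof}[Proof of Proposition \ref{dyadic} for $\lambda<\lambda_1$]
If $\lambda>\lambda_0$, apply this principle to $\E_be^{\ii\xi X^*}$. Then $X^*$ converges in law under $\tP$ to $\sqrt{\rho Z}\,\CN$, and the $\lambda$th moments converge by \eqref{ui}.

If $\lambda\le\lambda_0$, apply it to $F_n$, which is bounded in $L^2(\Q_n)$ by \eqref{dom}. Along the sequences of Proposition \ref{laws}, the weight $\varpi$ converges by \eqref{g1} or \eqref{g2}. Also $2^{-\theta W_n}\E_b|X|^\lambda$ converges, because $\lambda<2$ and $\E_b|X^*|^2$ is bounded. In either case $\CC(K)$ exists, by \eqref{tilt}.

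Let $\lambda\ge\lambda_0$. By independence, $\CC(K)=\gamma_\lambda\tE Z^{\lambda/2}$ with $\gamma_\lambda>0$. Take $q$ slightly above $\max(\lambda,2)$, so that $\alpha(q)<0$. By \eqref{rz} and \eqref{aw}, $Z_i\to Z$ in $L^p(\tP)$. The proof of \eqref{rz} also applies if the points beyond some $D$ in the block are omitted. So the convergence holds for real cut-offs $D$, and changing measure gives \eqref{const}. Moreover,
\[
\tE Z=\frac1{2\pi}\int|\hat K(t)|^2\exp\Bigl(-\kappa\int_1^\infty\frac{\cos ta}a\dd a\Bigr)\dd t,\qquad\tE Z^p\ll\|K\|_2^q+\|\hat K\|_q^q ,
\]
with a constant independent of $h$. H\"older's inequality now bounds $\tE Z^{\lambda/2}$ below by a positive continuous function on $\CK\setminus\{0\}$. This proves positivity.

Let $\lambda<\lambda_0$, and suppose first that $h=1$. Then $Y_i=K$ on $[0,1]$, so $\nu_i(y,\infty)\ge2^{-\omega_i}|\{|K|>y\}|$ for all $y>0$. For large $i$, the overlap argument in Proposition \ref{laws} gives
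\[
\E_{b^-}\nu_i(y,\infty)\ge\bigl(1-O(b_i^-2^{W_i})\bigr)\E_{b^-}\nu_{i-1}(y,\infty).
\]
Hence $\E_{b^-}\nu(y,\infty)\gg_{b^-}|\{|K|>y\}|$. Given $\rho$ and $\nu$, the limit law is compound Poisson. It has exactly one jump, of size greater than $y$, with probability at least $2^s\rho e^{-2^s\rho}\nu(y,\infty)$. Integrating over $\Q$, we get $\CC(K)\gg y^\lambda|\{|K|>y\}|$, uniformly in $K$ and $y$.

Now take any non-zero $K\in\CK$, and let $h$ be a large power of $2$. With probability $1/h$, the process $\Pi$ has no point in $(1,h]$. Rescaling by $h$, the bound just proved gives $\CC(K\one_{[0,h]})\gg_Kh^{-2}$. But $\CC(K\one_{(h,\infty)})\ll_Kh^{-4}$ by \eqref{tail}. So $\CC(K)>0$.
\end{proof}

\section{The moments from $\lambda_1$ onwards}\label{high}

Let $q=\lambda\ge\lambda_1$, so that $\alpha\ge0$, and fix a non-zero $K\in C_c^\infty(0,\infty)$. Put $F_{y,D}(t)=\prod_{a\in\Pi\cap(y,D]}(1-e^{-\ii ta})$. Then
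\[
\E|F_{1,D}(t)|^\lambda=D^{\fm(\lambda)-1}\mathfrak S_D(t),\qquad\mathfrak S_D(t)=\exp\int_1^D\bigl(|1-e^{\ii ta}|^\lambda-\fm(\lambda)\bigr)\frac{\mathrm da}a .
\]
The functions $\mathfrak S_D$ are uniformly bounded, and they converge to a positive limit $\mathfrak S(t)$ for $t\ne0$. So the limit in \eqref{const} is $\mathfrak B=\int|\hat K|^\lambda\mathfrak S$, which is continuous and positive on $\CK\setminus\{0\}$. Equivalently,
\begin{equation}\label{mass}
\tE\|\hat K_i\|_\lambda^\lambda\sim\mathfrak B\,2^{\alpha i}.
\end{equation}
It remains to show that $\CC(K)$ exists and is a fixed positive multiple of $\mathfrak B$.

\subsection{A single peak}

\begin{lem}\label{peak}
Weight $\tP$ by $\|\hat K_i\|_\lambda^\lambda$ and normalize it to be a probability measure. Then we may write
\[
K_i(x)/\|\hat K_i\|_\lambda=\Re\bigl(e^{\ii(\tau x+\vartheta)}g(x)\bigr),
\]
where, as $i\to\infty$, we have $\tau\to\infty$ in probability, and $(g,\vartheta)$ converges in law in $L^2(\R)\times\R/2\pi\mathbb Z$. The limit law depends only on $\lambda$, and the limit of $g$ is non-zero.
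\end{lem}

\begin{proof}
Let $D=2^i$. The weighted measure is a mixture over $t>0$ of the laws $\PP^t$ of Poisson processes with intensity $|1-e^{\ii ta}|^\lambda\mathrm da/a$. The mixing density is proportional to $|\hat K|^\lambda\mathfrak S_D$ and converges in $L^1$. So we may fix $t$ with $\hat K(t)\ne0$, and let constants depend on it. Put
\[
\tau=tD,\qquad\vartheta=\arg\hat Y_i(t),\qquad G_D(s)=\one_{s>-tD}\,\hat Y_i(t+s/D)/\hat Y_i(t).
\]
By Fourier inversion, the representation holds with $\hat g=2^{1-1/\lambda}G_D/\|G_D\|_\lambda$. Now $\|G_D\|_\infty\ll\sigma_i^{1/2}\|G_D\|_2$, and $\sigma_i$ is tight. It therefore suffices to show that $(G_D,\vartheta)$ converges in law locally uniformly in $s$, and that the tails of $G_D$ are small in $L^2$.

\emph{Local convergence.} The pairs $(a/D,\,ta\bmod2\pi)$ converge to a Poisson process of points $(x,\phi)$ with intensity $|1-e^{\ii\phi}|^\lambda\mathrm dx\dd\phi/(2\pi x)$. A point $a$ multiplies $G_D(s)$ by $1+O(|s|a/(D|1-e^{\ii ta}|))$. The sum of these errors over $a\le\eta D$ has mean $O(|s|\eta)$. So $G_D$ converges locally to
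\[
\prod_{(x,\phi)}\frac{1-e^{-\ii(\phi+sx)}}{1-e^{-\ii\phi}},
\]
which equals $1$ at $s=0$. For each integer $k\ne0$,
\[
\bigl|\E^te^{\ii k\arg F_{1,\sqrt D}(t)}\bigr|=\exp\Bigl(-\int_1^{\sqrt D}\bigl(1-\cos(k\arg(1-e^{\ii ta}))\bigr)|1-e^{\ii ta}|^\lambda\frac{\mathrm da}a\Bigr)\to0 .
\]
Hence $\vartheta$ is asymptotically uniform and independent of the limit of $G_D$.

\emph{Tails.} We must show that the integral of $D|\hat Y_i(u)/\hat Y_i(t)|^2$ over $u>0$, $|u-t|>B/D$, is small in probability when $D\to\infty$ and then $B\to\infty$.

The function $2^z\fm(\lambda-2z)-\fm(\lambda)+z$ is strictly convex in $z$ and vanishes at $0$. It is non-positive at $z=\lambda/2-1$, because $\lambda\ge\lambda_1$. So it is negative at $z=(\lambda-2)/4$. For this $z$, and with $\omega=\#(\Pi\cap(y,D])$, we get
\[
\E^t\bigl(2^\omega|F_{y,D}(t)|^{-2}\bigr)^z\ll(D/y)^{2^z\fm(\lambda-2z)-\fm(\lambda)}\le(y/D)^{z(1+2c)} .
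\]
By Markov's inequality, outside an event of small probability we have $2^\omega|F_{y,D}(t)|^{-2}\ll(y/D)^{1+c}$ for all powers of two $y\in[1,D]$.

Let $d(u)$ be the distance from $u$ to $t\mathbb Z$, and suppose first that $d(u)>B/D$. Choose such a $y$ with $y\asymp1/d(u)$, and factor
\[
\Bigl|\frac{F_{1,D}(u)}{F_{1,D}(t)}\Bigr|^2=\Bigl|\frac{F_{1,y}(u)}{F_{1,y}(t)}\Bigr|^2\cdot\frac{|F_{y,D}(u)|^2}{2^\omega}\cdot\frac{2^\omega}{|F_{y,D}(t)|^2}.
\]
The first two factors are independent. By H\"older's inequality, the first has mean at most $(\mathfrak S_y(u)/\mathfrak S_y(t))^{2/\lambda}\ll1$. The second has mean $\exp(-\int_y^D\cos(ua)|1-e^{\ii ta}|^\lambda\mathrm da/a)$. This is also $O(1)$, because $|1-e^{\ii\phi}|^\lambda$ has an absolutely convergent Fourier series and $yd(u)\gg1$. The integral of $|\hat K|^2$ over the $u$ attached to a given $y$ is $\ll1/y$. So, off the exceptional event, this range contributes on average
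\[
\ll\sum_{y\ll D/B}(y/D)^c\ll B^{-c}.
\]

It remains to treat $u=kt+O(B/D)$ with $k\ge0$ and $k\ne1$. Here
\[
\E^t\Bigl|\frac{F_{1,D}(u)}{F_{1,D}(t)}\Bigr|^2=\exp\Bigl(O(B)+\int_1^D\bigl(|1-e^{\ii kta}|^2|1-e^{\ii ta}|^{\lambda-2}-|1-e^{\ii ta}|^\lambda\bigr)\frac{\mathrm da}a\Bigr).
\]
The periodic function in the integral has negative mean, by the strict form of H\"older's inequality. So the expression tends to $0$. As above, it is also $O(1)$ uniformly in $k$. The rapid decay of $\hat K$ lets us sum over $k$, which completes the proof.
\end{proof}

Let $a_j$ be finitely many further independent points with densities. Since $\tau\to\infty$, the phases $\tau a_j\bmod2\pi$ are asymptotically uniform, and independent of each other, of the $a_j$ and of $(g,\vartheta)$. We use this below.

Let $L=2^n$ and $G=K_{n-J}$. Write $X_J^*(G)$ for the analogue of $X^*$ formed from the kernel $G$ and the last $J$ blocks, rescaled by $2^{J-n}$. The difference $X^*-X_J^*(G)$ comes from the terms $i\le n-J$ of \eqref{telescope}. By the proof of \eqref{rx},
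\begin{equation}\label{drop}
\tE|X^*-X_J^*(G)|^\lambda\ll2^{-J}\max_{i\le n}\tE u_i\ll2^{-J}2^{\alpha n}n^\beta .
\end{equation}

\subsection{Proof of Proposition \ref{dyadic} for $\lambda>\lambda_1$}
Put $G''=G$ if $\|\hat G\|_\lambda\le2^{-J}\|G\|_\lambda$, and $G''=G\one_{|G|>2^J\|G\|_\lambda}$ otherwise. By the Hausdorff--Young inequality, $\|\hat{G''}\|_\lambda\ll2^{-cJ}\|G\|_\lambda$ in both cases. So \eqref{a2} and \eqref{tame} give
\[
\tE|X_J^*(G'')|^\lambda\ll2^{(\alpha-c)J}\,\tE[e^{C\sigma_{n-J}}u_{n-J}]\ll2^{-cJ}2^{\alpha n}.
\]
Also $|G-G''|\le4^J\|\hat G\|_\lambda$. Hence $|X_J^*(G-G'')|\le2^m8^J\|\hat G\|_\lambda$, where $m$ is the number of points in the last $J$ blocks and is independent of $G$. Together with \eqref{drop}, this shows that, for $B$ large in terms of $J$,
\[
\tE\Bigl||X^*|-\min\bigl(|X_J^*(G)|,B\|\hat G\|_\lambda\bigr)\Bigr|^\lambda\ll2^{-cJ}2^{\alpha n}.
\]
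The map $G\mapsto X_J^*(G)$ is continuous from $L^2$ to convergence in probability. So, under the weighted measure of Lemma \ref{peak}, the ratio $X_J^*(G)/\|\hat G\|_\lambda$ has a limit law that does not depend on $K$. By \eqref{mass} and bounded convergence, the minimum has $\lambda$th moment $(c_J\mathfrak B+o(1))2^{\alpha n}$, with $c_J$ independent of $K$. Letting $J\to\infty$, we see that $2^{-\alpha n}\tE|X^*|^\lambda$ converges to a fixed multiple of $\mathfrak B$.

To see that this multiple is positive, restrict to the event that $\sigma_{n-J}\le2^{J-1}$ and that the last $J$ blocks contain just one point, lying in the last block. This gives
\[
\tE|X^*|^\lambda\gg_J\tE\bigl[\|G\|_\lambda^\lambda\one_{\sigma_{n-J}\le2^{J-1}}\bigr]\gg_J\tE\bigl[\|\hat G\|_\lambda^\lambda\one_{\sigma_{n-J}\le2^{J-1}}\bigr].
\]
By \eqref{tame} and \eqref{mass}, the right side is $\gg_J2^{\alpha n}$ for large $J$. The proposition now follows from \eqref{tilt}.

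\subsection{Proof of Proposition \ref{dyadic} for $\lambda=\lambda_1$}
We first evaluate \eqref{crit}. Under the weighted measure of Lemma \ref{peak}, the pair $(Z_i,Z_{i+1})/\|\hat K_i\|_\lambda^2$ converges in law to
\[
\frac1{4\pi}\Bigl(\int|\hat g(s)|^2\dd s,\ \int|\hat g(s)|^2\prod_j\bigl(1-\cos(\phi_j+sa_j)\bigr)\dd s\Bigr).
\]
Here $g$ is the limit function, the $a_j\in(1,2]$ are the rescaled points of the new block, and the $\phi_j$ are independent uniform phases. The two coordinates differ with positive probability, as one sees by taking two close points $a_1,a_2$.

By the proof of \eqref{rz}, the conditional mean of $\Theta_{i+1}$ given $K_i$ is $\ll\|\hat K_i\|_\lambda^\lambda$. Also $Z_{i+1}\le2^{b_{i+1}}Z_i$. So dominated convergence applies, first to this conditional mean and then to its weighted average. With \eqref{mass}, it gives $\tE\Theta_{i+1}\to c_0\mathfrak B$, where $c_0>0$ does not depend on $K$. Therefore, for fixed $J$,
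\begin{equation}\label{critZ}
\tE\|G\|_2^\lambda\sim c_0\mathfrak B\,n .
\end{equation}

Fix a large $B$, and let $\CG$ be the event that
\[
\sigma_{n-J}\le B,\qquad\|G\|_\lambda\le B\|G\|_2,\qquad\|\hat G\|_\lambda^\lambda\le n^{-1/2}\|G\|_2^\lambda .
\]
By \eqref{tame}, the means of $\|G\|_\lambda^\lambda$ and $\|G\|_2^\lambda$ are $O(n)$, and that of $\|\hat G\|_\lambda^\lambda$ is $O(1)$, even after inserting a factor $e^{C\sigma_{n-J}}$. So \eqref{a1}, applied conditionally on $G$, gives
\begin{equation}\label{bad}
\tE\bigl[|X_J^*(G)|^\lambda\one_{\CG^c}\bigr]\ll(2^{-cJ}+B^{-1})n+O_J(\sqrt n).
\end{equation}

On $\CG$, condition on $G$ and put $G_0=G/\|G\|_2$. Then $\|\hat G_0\|_\infty\to0$ uniformly, since $\hat G_0$ is uniformly Lipschitz. Under $\tP$, an infinite sequence of counts almost surely satisfies \eqref{regular} for some $C$. By Proposition \ref{limit}(a), $X_J^*(G_0)$ converges in law to $\sqrt\rho\,\CN$, uniformly on $\CG$, when $n\to\infty$ and then $J\to\infty$.

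The $\lambda$th moments converge too. Write $G_0=G'+G''$, where $G''=G_0\one_{|G_0|>2^J}$. Then $\|G''\|_2+\|\hat{G''}\|_\infty\ll_B2^{-cJ}$, so $\tE|X_J^*(G'')|^\lambda\to0$ by \eqref{a1}. For $q$ slightly larger than $\lambda$, and $n$ large in terms of $J$, the same bound gives
\[
\tE|X_J^*(G')|^q\ll_B2^{(q-\lambda-c)J}+1+J^22^{(C(q-\lambda)-c)J}\ll1 .
\]
This is the required uniform integrability.

Combining this with \eqref{drop}, \eqref{critZ} and \eqref{bad}, we obtain
\[
\tE|X^*|^\lambda\sim c_0\mathfrak B\,n\cdot\tE\rho^{\lambda/2}\cdot\E|\CN|^\lambda ,\qquad 0<\tE\rho^{\lambda/2}<\infty .
\]
By \eqref{tilt}, this completes the proof of Proposition \ref{dyadic}, and hence of Theorems \ref{poisson} and \ref{main}.

\end{document}
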